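\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tilG}{\tilde{G}}
\newcommand{\tilB}{\tilde{B}}
\newcommand{\tilP}{\tilde{P}}
\newcommand{\tilQ}{\tilde{Q}}

\begin{document}

\title[A multiplicative formula without dimension conditions]{A multiplicative formula for flag varieties without dimension conditions}
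\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P\subseteq Q$ be parabolic subgroups of a complex semisimple group $G$. Richmond and Ressayre proved that a Schubert structure constant of $G/P$ is the product of structure constants of $G/Q$ and $Q/P$ when the corresponding intersections in $G/P$ and in $G/Q$ both have expected dimension zero. We remove both conditions. The signed Euler characteristic of any generic intersection of Schubert cells is a sum of products of two nonnegative integers, one attached to the base and one to the fiber, and the first term is the product of the signed Euler characteristics for $G/Q$ and $Q/P$. Hence the structure constants of Segre--MacPherson classes are supermultiplicative. For an ordinary Schubert structure constant the sum always reduces to a single product. The formula extends to branching Schubert calculus. In $K$-theory the product formula needs only the condition on $G/Q$, but we show that supermultiplicativity is false.
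\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple complex algebraic group with Borel subgroup $B$ and Weyl group $W$. Two parabolic subgroups $B\subseteq P\subseteq Q$ give a fibration
\[Q/P\hookrightarrow G/P\xrightarrow{\ \pi\ } G/Q.\]
In this paper we compare intersections of Schubert cells in these three spaces, with no assumption on their dimensions. Write $W^P$ for the set of shortest representatives of $W/W_P$. Fix $s\geq 2$ and a tuple $w=(w_1,\ldots,w_s)\in (W^P)^s$. Each entry factors uniquely as $w_k=u_kv_k$ with $u_k\in W^Q$ and $v_k\in W^P\cap W_Q$. This gives tuples $u,v$ and Schubert cells
\[X_{w_k}=Bw_kP/P,\qquad X_{u_k}=Bu_kQ/Q,\qquad X_{v_k}=Bv_kP/P\subseteq Q/P.\]
For generic $g=(g_1,\ldots,g_s)\in G^s$, put
\[Z_w:=\bigcap_{k=1}^s g_kX_{w_k},\qquad d_w:=\dim G/P-\sum_{k=1}^s\codim X_{w_k},\qquad e_w:=(-1)^{d_w}\chi(Z_w),\]
where $\chi$ is the topological Euler characteristic. Define $Z_u,d_u,e_u$ on $G/Q$ and $Z_v,d_v,e_v$ on $Q/P$ in the same way. Then $d_w=d_u+d_v$.

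If $d_w=0$, then $e_w$ is the ordinary structure constant $c_w$, given by $\prod_k[\bar X_{w_k}]=c_w[pt]$. In general, the numbers $e_w$ are up to sign the structure constants of $H^*(G/P)$ in the basis of Segre--MacPherson classes of Schubert cells \cite{AMSS,KZ,Sch,Su}. Sch\"urmann, Simpson and Wang \cite{SSW} proved that they are nonnegative.

The multiplicative formula of Richmond \cite[Theorem 1.1]{Ri}, found independently by Ressayre \cite{Re}, states that
\begin{equation}\label{old}
c_w=c_u\cdot c_v\qquad\text{if}\qquad d_w=0\ \text{ and }\ d_u=0.
\end{equation}
These conditions hold for the Levi-movable tuples of Belkale and Kumar \cite{BK}, which are studied further in \cite{KP,FR}. Leung and Li \cite{LL} describe the analogous leading terms in quantum cohomology. None of these results treats $d_u>0$. In that case the fibers of $Z_w\to Z_u$ vary, and the special fibers have to be accounted for.

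We do this with two families of integers. Let $\calB:=(Q/B)^s$, with the diagonal action of $Q$. The letter $S$ denotes a closed irreducible $Q$-stable subvariety of $\calB$. We write $\codim S$ for its codimension in $\calB$ and $\Eu_S$ for its local Euler obstruction. For $y=(q_1B,\ldots,q_sB)\in\calB$, let $Z_v(y):=\bigcap_k q_kX_{v_k}$. There are unique integers $m_v(S)$, almost all zero, such that
\begin{equation}\label{def m}
\chi(Z_v(y))=\sum_S(-1)^{d_v+\codim S}\,m_v(S)\Eu_S(y)\qquad\text{for all }y\in\calB.
\end{equation}
Next, let $GS\subseteq (G/B)^s$ be the union of the diagonal translates of $S$, and let $C_u:=\prod_k Bu_kB/B$. For generic $g\in G^s$, define
\begin{equation}\label{def n}
n_u(S):=(-1)^{d_u-\codim S}\int_{gC_u}\Eu_{GS}\,d\chi.
\end{equation}
The numbers $m_v(S)$ depend only on $v$ and the Levi factor of $Q$, while $n_u(S)$ does not depend on $v$ or $P$. Our main result is the following.

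\begin{theorem}\label{main}
For every $w\in(W^P)^s$ we have
\begin{equation}\label{formula}
e_w=e_u\cdot e_v+\sum_{S\neq\calB}n_u(S)\cdot m_v(S).
\end{equation}
All the integers $n_u(S)$ and $m_v(S)$ are nonnegative. Moreover, $n_u(S)=0$ if $\codim S>d_u$, and $m_v(S)=0$ if $\codim S<-d_v$.
\end{theorem}

\begin{corollary}\label{super}
For every $w\in (W^P)^s$ we have $e_w\geq e_u\cdot e_v$. Equality holds if $d_u\leq 0$, whatever the value of $d_w$.
\end{corollary}

Formula \eqref{old} is the case $d_w=d_u=0$. The identity \eqref{formula} is an analogue of the Zeuthen--Segre formula for a fibered surface, and the substance of the theorem is the sign of its terms. For $m_v(S)$ we use a relative version of the vanishing argument of \cite{SSW}. For $n_u(S)$ we count the critical points of a ratio of Pl\"ucker coordinates. The idea of computing Euler characteristics in this way is taken from \cite{FK,Huh}.

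\subsection{Ordinary structure constants}

Let
\[I_v:=\{(x,y)\in Q/P\times\calB\ |\ x\in Z_v(y)\},\]
and let $S_v$ be the closure of the image of this irreducible variety in $\calB$. Let $b_v$ be the degree of $I_v\to S_v$, with $b_v=0$ if the map is not generically finite. Thus $b_v$ counts the solutions of the problem $v$ for flags which are as general as the existence of a solution allows. If $d_v=0$, then $b_v=c_v$.

\begin{corollary}\label{ordinary}
If $d_w=0$, then
\[c_w=n_u(S_v)\cdot b_v.\]
When $b_v\neq0$, the factor $n_u(S_v)$ is the intersection number of $GS_v$ with the closure of $C_u$ in $(G/B)^s$.
\end{corollary}

So every Schubert structure constant of $G/P$ has a factor determined by the fiber alone.

\begin{example}
Let $Q/P=\Gr(3,6)$, and let $v$ be given by the classes $\sigma_{2,2},\sigma_{2,2},\sigma_1,\sigma_1$, so that $d_v=-1$. The first two conditions ask a $3$-plane to meet each of two given $3$-planes $F,F'$ in dimension two. This forces $F\cap F'\neq 0$, which defines the divisor $S_v$. At a general point of $S_v$ what remains is the problem of four lines in $\PP\big((F+F')/(F\cap F')\big)$, so $b_v=2$. Hence every structure constant $c_w$ with this $v$ is even, for all $G$ and $u$. None of these constants is covered by \eqref{old} for this fibration, since $d_u=1$.
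\end{example}

\subsection{Reduction to maximal parabolic subgroups}

In \cite{Ri}, formula \eqref{old} is iterated to write a Levi-movable constant as a product of constants of flag varieties of Picard rank one. Corollary \ref{super} can be iterated for every tuple, along any maximal chain of parabolic subgroups from $P$ to $G$. The resulting product is always a lower bound for $e_w$.

For instance, $SL_n/B$ is a tower with fibers $\PP^1,\ldots,\PP^{n-1}$. The complement of $s$ general hyperplanes in $\PP^d$ has Euler characteristic $(-1)^d\binom{s-2}{d}$. Hence for all permutations $w_1,\ldots,w_s\in S_n$,
\[e_w\geq\prod_{i=1}^{n-1}\binom{s-2}{d_i},\qquad d_i:=i-\sum_{k=1}^s\#\{j\leq i\ |\ w_k(j)<w_k(i+1)\}.\]

The inequality can be strict. Take three open cells in $SL_3/B$, with $G/Q=\PP^2$. Then $Z_u\simeq(\CC^*)^2$, so $e_u=0$. The number $m_v(S)$ is $1$ for $\calB=(\PP^1)^3$, for its three large diagonals and for its small diagonal, and is $0$ otherwise. Each large diagonal cuts out in $Z_u$ a projective line with three points removed, and the small diagonal cuts out nothing. So \eqref{formula} gives $e_w=3$.

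\subsection{$K$-theory}

Let $\calO_{w_k}$ be the structure sheaf of $\bar X_{w_k}$, and let $\calI_{w_k}\subseteq\calO_{w_k}$ be the ideal sheaf of $\bar X_{w_k}\setminus X_{w_k}$. Define
\[\kappa_w:=(-1)^{d_w}\chi\big(G/P,\,[\calO_{w_1}]\cdots[\calO_{w_{s-1}}]\cdot[\calI_{w_s}]\big),\]
and define $\kappa_u,\kappa_v$ likewise. Up to sign these are the Schubert structure constants in $K$-theory. They are nonnegative by a theorem of Brion \cite{Br02}, and $\kappa_w=c_w$ if $d_w=0$. It is natural to ask whether they satisfy Corollary \ref{super}. The equality carries over, but the inequality does not.

\begin{theorem}\label{Ktheory}
The following are true.
\begin{enumerate}
\item[(i)] If $d_u\leq0$, then $\kappa_w=\kappa_u\cdot\kappa_v$.
\item[(ii)] If $d_u=1$, then $\kappa_w\geq\kappa_u\cdot\kappa_v$.
\item[(iii)] For $G=Sp_{24}$ there are $P\subset Q$ and a tuple $w$ with $s=8$ such that $\kappa_u=\kappa_v=1$ and $\kappa_w=0$. There is also a triple $w$ with $\kappa_u\cdot\kappa_v\neq0$ and $\kappa_w=0$.
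\end{enumerate}
\end{theorem}

We do not know whether the inequality in (ii) holds for all tuples in type A.

\subsection{Branching Schubert calculus}

Let $\tilG\subseteq G$ be a connected semisimple subgroup such that $\tilB:=B\cap\tilG$ is a Borel subgroup of $\tilG$. Put $\tilP:=P\cap\tilG$ and $\tilQ:=Q\cap\tilG$, and regard $\tilG/\tilP$, $\tilG/\tilQ$ and $\tilQ/\tilP$ as subvarieties of $G/P$, $G/Q$ and $Q/P$. In this subsection $w=uv$ is a single element of $W^P$, and $\tilde w=\tilde u\tilde v$ indexes a Schubert cell of $\tilG/\tilP$. For generic $(g,\tilde g)\in G\times\tilG$, put
\[d_{w,\tilde w}:=\ell(w)+\ell(\tilde w)-\dim G/P,\qquad e_{w,\tilde w}:=(-1)^{d_{w,\tilde w}}\chi(gX_w\cap\tilde gX_{\tilde w}).\]
We use the same notation for the base and the fiber.

\begin{theorem}\label{branching}
For all $w$ and $\tilde w$ we have
\[e_{w,\tilde w}=e_{u,\tilde u}\cdot e_{v,\tilde v}+\sum_S n_{u,\tilde u}(S)\cdot m_{v,\tilde v}(S),\]
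with nonnegative integers $n_{u,\tilde u}(S)$ and $m_{v,\tilde v}(S)$ defined as in \eqref{def n} and \eqref{def m}. The sum is over the closed irreducible $\tilQ$-stable subvarieties $S\subset Q/B\times\tilQ/\tilB$ with $0<\codim S\leq d_{u,\tilde u}$.
\end{theorem}

The branching formula of \cite{Ri,Re} is the case where $X_{\tilde w}$ is the open cell and $d_{w,\tilde w}=d_{u,\tilde u}=0$.

\section{Preliminaries}

\subsection{Schubert cells}

Since $u_k\in W^Q$, the projection $Bu_kB/B\to X_{u_k}$ is an isomorphism. The next lemma is a form of \cite[Lemma 2.2]{Ri}.

\begin{lemma}\label{fiber}
We have $\pi(X_{w_k})=X_{u_k}$. For $h\in Bu_kB$, the fiber of $X_{w_k}$ over $hQ$ is $hX_{v_k}$.
\end{lemma}

\begin{proof}
The lengths of $u_k$ and $v_k$ add, so $Bw_kB=Bu_kB\cdot Bv_kB$. Hence $X_{w_k}$ is the union of the sets $hX_{v_k}$ for $hB\in Bu_kB/B$. The set $hX_{v_k}$ lies over $hQ$, and distinct cosets $hB$ give distinct points $hQ$.
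\end{proof}

Choose reduced words for $u_k$ and $v_k$, and use their concatenation for $w_k$. Let $\hat X_{w_k}\to G/B$ be the corresponding Bott--Samelson variety; see \cite[Section 2.2]{Br05}. It is a smooth projective $B$-variety and resolves $\bar X_{w_k}\subseteq G/P$. The resolution is an isomorphism over $X_{w_k}$, and the complement $\partial\hat X_{w_k}$ is a divisor with simple normal crossings. By a \emph{face} of $\hat X_{w_k}$ we mean an intersection of components of this divisor, or the whole variety.

Call $g\in G^s$ \emph{transverse} for $w$ if every product of faces, translated by $g$, maps to $(G/P)^s$ transversally to the diagonal. By Kleiman's theorem \cite{Kl}, this defines a dense open $G$-stable subset of $(G/B)^s$. Let $\hat Z_w$ be the fiber product over $G/P$ of the varieties $g_k\hat X_{w_k}$, and let $D_k\subseteq\hat Z_w$ be the pullback of $\partial\hat X_{w_k}$.

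\begin{lemma}\label{compact}
Let $g$ be transverse for $w$. Then $\hat Z_w$ is empty or smooth and projective of pure dimension $d_w$. The divisor $D=D_1+\cdots+D_s$ is reduced with simple normal crossings, and its complement is the affine variety $Z_w$. If $\calL$ is an ample line bundle on $G/P$, then for each $k$ its pullback to $\hat Z_w$ has a section $\sigma_k$ whose zero set is $D_k$.
\end{lemma}

\begin{proof}
The statements on $\hat Z_w$ and $D$ follow from transversality. The variety $Z_w$ is affine because it is an intersection of affine subvarieties. The extremal weight vector of $H^0(G/P,\calL)$ attached to $w_k$ vanishes on $\bar X_{w_k}$ exactly along $\bar X_{w_k}\setminus X_{w_k}$. Its translate by $g_k$ pulls back to $\sigma_k$.
\end{proof}

We use the same notation for $u$ and $v$.

\subsection{Constructible functions}

We refer to \cite{Mac}, \cite[Chapters 4 and 5]{Di} and \cite{Sch} for the following facts. Let $N$ be a smooth variety. For a closed irreducible subvariety $T\subseteq N$, the function $\Eu_T$ is supported on $T$ and equals $1$ at the smooth points of $T$. These functions form a basis of the group of constructible functions on $N$. If $T$ is reducible of pure dimension, then $\Eu_T$ is the sum over its components.

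\begin{enumerate}
\item[(E1)] If $\theta:N'\to N$ is a morphism of smooth varieties transverse to a Whitney stratification of $T$, then $\theta^*\Eu_T=\Eu_{\theta^{-1}(T)}$.
\item[(E2)] For a morphism $f:N'\to N$ we have $\chi(N')=\int_N\chi(f^{-1}(x))\,d\chi$. For a constructible complex $\calF$ on $N'$, the stalks of $Rf_*\calF$ and $Rf_!\calF$ have the same Euler characteristics.
\item[(E3)] If $\calF$ is a perverse sheaf on $N$, then $\chi(\calF_x)=\sum_T(-1)^{\dim T}m(T)\Eu_T(x)$ with all $m(T)\geq 0$. This is Kashiwara's local index formula; the $m(T)$ are the multiplicities in the characteristic cycle of $\calF$.
\end{enumerate}

We also need the logarithmic index theorem.

\begin{proposition}[Wu and Zhou \cite{WZ}; see also \cite{MRWW}]\label{index}
Let $N$ be a smooth projective variety, $D\subset N$ a divisor with simple normal crossings, and $T$ a closed subvariety of $N\setminus D$ of pure dimension. Let $\Lambda$ be the closure of the conormal variety of $T$ in the total space of $\Omega^1_N(\log D)$. Then $(-1)^{\dim T}\int_{N\setminus D}\Eu_T\,d\chi$ is the intersection number of $\Lambda$ with the zero section.
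\end{proposition}

\section{Structure constants and positivity}

In this section we prove Theorem \ref{main}. We treat the fiber first and the base second.

\begin{proposition}\label{m positive}
The variety $I_v$ is smooth and irreducible of dimension $\dim\calB+d_v$. The expansion \eqref{def m} exists, and $m_v(S)\geq0$ for all $S$.
\end{proposition}

\begin{proof}
Let $p:Q/P\times\calB\to\calB$ be the projection, and put
\[A_k:=\{(x,q_1B,\ldots,q_sB)\ |\ x\in q_kX_{v_k}\},\qquad A:=A_1\cap\cdots\cap A_{s-1},\qquad A':=A_s.\]
Then $I_v=A\cap A'$. Denote the inclusions by
\[I_v\xrightarrow{\ i\ }A\xrightarrow{\ a\ }Q/P\times\calB,\qquad I_v\xrightarrow{\ i'\ }A'\xrightarrow{\ a'\ }Q/P\times\calB.\]
Each $A_k$ is a bundle of affine spaces over $\calB$, and $A$ is closed in a fiber product of such bundles. Hence $pa$ and $pa'$ are affine morphisms. It follows that $a$ and $a'$ are affine, and by base change so are $i'$ and $i$.

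Let $\tau:U\to Q$ be a section of $Q\to Q/P$ over an open set. The automorphism $(x,y)\mapsto(x,\tau(x)^{-1}y)$ of $U\times\calB$ carries $A_k$ to the set where the $k$-th coordinate of $y$ lies in the orbit $O_k:=Pv_k^{-1}B/B$. Thus $I_v$ is a bundle over $Q/P$ with fiber $\prod_kO_k$, which proves the first statement.

Consider the complex $\calF:=a_!Ri_*\QQ[\dim I_v]$. In the coordinates above it is, up to shift, the external product $\QQ_U\boxtimes j_!\QQ\boxtimes Rj'_*\QQ$. Here $j$ and $j'$ are the inclusions of $\prod_{k<s}O_k$ in $(Q/B)^{s-1}$ and of $O_s$ in $Q/B$. By the K\"unneth formula, the adjunction map
\[\calF\longrightarrow Ra'_*a'^*\calF=Ra'_*\,i'_!\QQ[\dim I_v]\]
is an isomorphism. Since $p$ is proper, we obtain
\[Rp_*\calF=R(pa)_!\big(Ri_*\QQ[\dim I_v]\big)=R(pa')_*\big(i'_!\QQ[\dim I_v]\big).\]
The two complexes in parentheses are perverse, because $i$ and $i'$ are affine immersions. For an affine morphism $f$, the functor $Rf_!$ is left exact and $Rf_*$ is right exact for the perverse $t$-structure \cite[Section 4.1]{BBD}. Therefore $Rp_*\calF$ is perverse.

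By (E2), its stalk at $y$ has Euler characteristic $(-1)^{\dim\calB+d_v}\chi(Z_v(y))$. So (E3) gives an expansion of the form \eqref{def m} with nonnegative coefficients. The function $y\mapsto\chi(Z_v(y))$ is invariant under the connected group $Q$. Hence each of the finitely many subvarieties that occur is $Q$-stable.
\end{proof}

Let $Y\subseteq(G/B)^s$ be the set of tuples whose entries all have the same image in $G/Q$. Then $Y\simeq G\times_Q\calB$ is smooth and projective, and $GS\simeq G\times_QS$ is closed of codimension $\codim S$ in $Y$. The isomorphisms $Bu_kB/B\simeq X_{u_k}$ give an identification
\begin{equation}\label{identify}
Z_u\simeq Y\cap gC_u.
\end{equation}
The Bott--Samelson varieties map to $G/B$, so the inclusion of $Z_u$ in $Y$ extends to a morphism $\theta:\hat Z_u\to Y$. Indeed, $\hat Z_u$ is the inverse image of $Y$ in $\prod_kg_k\hat X_{u_k}$.

\begin{proposition}\label{n positive}
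We have $n_u(S)\geq0$ for all $S$.
\end{proposition}

\begin{proof}
Choose a Whitney stratification of $GS$, and apply Kleiman's theorem to the action of $G^s$ on $(G/B)^s$. For generic $g$, every translated product of faces is transverse to $Y$ and to all the strata. Then $T:=\theta^{-1}(GS)$ is empty or of pure dimension $d_u-\codim S$. It inherits a Whitney stratification whose strata are transverse to all intersections of components of $D\subset\hat Z_u$. Let $\Lambda$ be the closure of the conormal variety of $T\cap Z_u$ in $\Omega^1_{\hat Z_u}(\log D)$. By (E1) and Proposition \ref{index}, $n_u(S)$ is the intersection number of $\Lambda$ with the zero section.

We claim that every point of $\Lambda$ lying over a point $z\in D$ has all its residues equal to zero. Choose local coordinates $x_i,t_j$ at $z$ in which $D$ is given by $\prod_ix_i=0$. The point in question is a limit of covectors
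\[\xi_n=\sum_i\alpha_{i,n}\frac{dx_i}{x_i}+\sum_j\beta_{j,n}\,dt_j\]
which are conormal to $T$ at points $z_n\notin D$ of its open strata. Here $z_n\to z$, and the coefficients $\alpha_{i,n}$ and $\beta_{j,n}$ converge. Suppose that $r_n:=\max_i|\alpha_{i,n}/x_i(z_n)|$ is unbounded. Then a subsequence of $\xi_n/r_n$ converges in the ordinary cotangent bundle to a nonzero combination of the $dx_i$. By Whitney's condition (a), this combination vanishes on the tangent space of the stratum through $z$. That contradicts transversality. So $r_n$ is bounded and $\alpha_{i,n}\to0$, which proves the claim.

Now take the sections $\sigma_k$ of Lemma \ref{compact} for an ample line bundle on $G/Q$, and put
\[f:=\frac{\sigma_1\cdots\sigma_{s-1}}{\sigma_s^{\,s-1}}.\]
This is an invertible function on $Z_u$. No two of the divisors $D_k$ share a component, so $f$ has a zero or a pole along every component of $D$. Hence $df/f$ is a section of $\Omega^1_{\hat Z_u}(\log D)$ with nonzero residue along every component of $D$. By the claim, its graph does not meet $\Lambda$ over $D$.

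The intersection of the graph with $\Lambda$ is therefore a closed subset of the projective variety $\hat Z_u$ contained in the affine variety $Z_u$. So it is finite, and the intersection number of $\Lambda$ with the graph is nonnegative. All sections of a vector bundle give the same intersection number, so $n_u(S)\geq 0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $g$ generic and consider $\pi:Z_w\to Z_u$. By \eqref{identify}, a point of $Z_u$ can be written as $hy\in Y$ with $h\in G$ and $y\in\calB$. By Lemma \ref{fiber}, the fiber of $Z_w$ over this point is $hZ_v(y)$. Locally over $G/Q$, the variety $GS$ is the product of $S$ with a smooth variety, so $\Eu_{GS}(hy)=\Eu_S(y)$. Thus (E2) and \eqref{def m} give
\[\chi(Z_w)=\sum_S(-1)^{d_v+\codim S}\,m_v(S)\int_{gC_u}\Eu_{GS}\,d\chi=(-1)^{d_u+d_v}\sum_Sn_u(S)\,m_v(S).\]
Evaluating \eqref{def m} at a generic point shows that $m_v(\calB)=e_v$. Since $G\calB=Y$ is smooth, we have $n_u(\calB)=e_u$. This proves \eqref{formula}. Nonnegativity is given by Propositions \ref{m positive} and \ref{n positive}.

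If $\codim S>d_u$, then $GS\cap gC_u$ is empty by Kleiman's theorem, so $n_u(S)=0$. The left side of \eqref{def m} is supported on $S_v$, so $m_v(S)\neq0$ implies $S\subseteq S_v$. Finally, $\dim S_v\leq\dim I_v=\dim\calB+d_v$, so such an $S$ has $\codim S\geq-d_v$.\hfill$\Box$

\smallskip

Corollary \ref{super} follows at once.

\subsection{Proof of Corollary \ref{ordinary}}

Here $d_u=-d_v$. We have just seen that $c_w=\sum_Sn_u(S)m_v(S)$, and that a nonzero term requires
\[S\subseteq S_v\qquad\text{and}\qquad\codim S\leq d_u\leq\codim S_v.\]
So $S=S_v$ and $\codim S_v=d_u$. The second equality says that $I_v\to S_v$ is generically finite. Hence $c_w=0$ if $b_v=0$.

If $b_v\neq0$, evaluating \eqref{def m} at a generic point of $S_v$ gives $m_v(S_v)=b_v$. In this case $GS_v$ meets the closure of $gC_u$ transversally in finitely many points, all of which lie in $gC_u$ and are smooth on $GS_v$. Their number is $n_u(S_v)$.\hfill$\Box$

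\section{Structure constants in $K$-theory}

In this section we prove Theorem \ref{Ktheory}. The following lemma is due to Brion \cite{Br02}. We recall the argument in the form we need.

\begin{lemma}\label{Brion}
If $g$ is transverse for $w$, then the cohomology of the derived tensor product $g_1\calO_{w_1}\otimes\cdots\otimes g_{s-1}\calO_{w_{s-1}}\otimes g_s\calI_{w_s}$ on $G/P$ is concentrated in degree $d_w$. Its dimension is
\[\kappa_w=h^0(\hat Z_w,K_{\hat Z_w}+D_s).\]
\end{lemma}

\begin{proof}
Schubert varieties have rational singularities, so $\calO_{w_k}$ is the derived direct image of the structure sheaf of $\hat X_{w_k}$. The sheaf $\calO(-\partial\hat X_{w_s})$ is the canonical sheaf twisted by a globally generated line bundle \cite[Section 2.2]{Br05}. Its higher direct images therefore vanish by the relative Kawamata--Viehweg theorem, and its direct image is $\calI_{w_s}$. By transversality and the K\"unneth formula, the cohomology in question is $H^*(\hat Z_w,\calO(-D_s))$.

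By Lemma \ref{compact}, $D_s$ is the round-up of the nef and big divisor $\varepsilon\operatorname{div}(\sigma_s)$ for small rational $\varepsilon>0$. The Kawamata--Viehweg theorem and Serre duality finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Ktheory} (i) and (ii)}

The variety $\hat X_{w_k}$ is a bundle over $\hat X_{u_k}$ with fiber $\hat X_{v_k}$. This gives a morphism $\psi:\hat Z_w\to\hat Z_u$. Write $D_s^w,D_s^u,D_s^v$ for the divisor $D_s$ in the three settings. Then $D^w_s=\psi^*D_s^u+D'$, where $D'$ comes from the boundary of $\hat X_{v_s}$.

If $\theta(z)=hy$ with $h\in G$ and $y\in\calB$, then $\psi^{-1}(z)$ is the variety $\hat Z_v$ formed with the flags $y$, and $D'$ cuts out $D_s^v$ on it. The points $y$ that are transverse for $v$ form a dense open $Q$-stable subset of $\calB$. By Kleiman's theorem, for generic $g$ the corresponding points $z$ are dense in $\hat Z_u$.

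If $d_u<0$, then $\hat Z_u$ and $\hat Z_w$ are empty. If $d_u=0$, then $\hat Z_u$ consists of $\kappa_u$ points, and by Lemma \ref{Brion} each fiber contributes $\kappa_v$ to $\kappa_w$. This proves (i).

Suppose $d_u=1$. Discard the components of $\hat Z_w$ that $\psi$ maps to points, and let $\calE:=\psi_*\calO(K_{\hat Z_w/\hat Z_u}+D')$. By Lemma \ref{Brion}, this is a vector bundle of rank $\kappa_v$ on the smooth curve $\hat Z_u$. The direct image of a relative log canonical sheaf is weakly positive when the boundary is reduced with simple normal crossings \cite[Theorem 1.1]{Fu}. Hence $\deg\calE\geq0$. By Lemma \ref{Brion} and the Riemann--Roch theorem,
\[\kappa_w\geq h^0\big(\calE(K_{\hat Z_u}+D_s^u)\big)\geq\kappa_v\cdot\chi\big(\calO(K_{\hat Z_u}+D_s^u)\big)+\deg\calE\geq\kappa_v\cdot\kappa_u.\]
This proves (ii).\hfill$\Box$

\subsection{Proof of Theorem \ref{Ktheory} (iii)}

In the example, the role of $\calE$ is played by a line bundle which has no sections, although its square does. Ein and Lazarsfeld's threefold of general type with $\chi(\omega)=0$ \cite{EL} shows a similar behavior.

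Let $V$ be a symplectic space of dimension $24$ and let $G=Sp(V)$. Let $G/Q$ be the variety of isotropic subspaces $M$ of dimension $10$. Let $G/P$ be the variety of pairs $M\subset L$ with $L$ Lagrangian. The fiber $Q/P$ is a quadric of dimension three. With $\mu:=c_1(M^*)$ and $\lambda:=c_1(L^*)$, the canonical classes of $G/Q$ and of $\pi$ are
\[K_{G/Q}=-15\mu,\qquad K_\pi=3\mu-3\lambda.\]
Let $F_\bullet$ be the isotropic flag fixed by $B$, and let $E:=F_{12}$. Consider the Schubert varieties
\begin{gather*}
\Omega:=\{M\ |\ \dim(M\cap E)\geq3\},\qquad\Omega':=\pi^{-1}(\Omega),\\
\Omega'':=\{(M,L)\in\Omega'\ |\ \dim(L\cap E)\geq4\}.
\end{gather*}
For $0\leq j\leq5$, let $w(j)$ be the tuple consisting of two copies of $\Omega''$, then $j$ copies of the inverse image of the Schubert divisor of $G/Q$, and finally $\Omega'$. Our example is $w=w(5)$.

The tuple $u$ consists of three copies of $\Omega$ and five Schubert divisors. The tuple $v$ consists of two hyperplane sections of the quadric and six copies of the whole quadric. So the fiber problem is a conic with two boundary points, and $\kappa_v=1$.

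\smallskip

\emph{Step 1: a small resolution.} Let
\[R:=\{(J,M)\ |\ J\subseteq M\cap E,\ \dim J=3\},\qquad R':=R\times_{G/Q}G/P,\]
and let $\eta:=c_1(J^*)$. The variety $R$ is a bundle over $\Gr(3,E)$. Its fiber is the variety of isotropic $7$-planes in the $18$-dimensional space $J^\perp/J$. So $R$ is smooth, and
\[K_R=-12\eta-12(\mu-\eta)=-12\mu.\]
The map $R\to\Omega$ is an isomorphism away from the locus where $M/J$ meets $E/J$, which has codimension three. Thus $R\to\Omega$ and $R'\to\Omega'$ are small resolutions.

The components of the boundary of $\Omega'$ form a basis of its class group, which is $\operatorname{Pic}(R')\simeq\mathbb{Z}^3$. They therefore correspond to the following three $B$-stable prime divisors of $R'$.
\begin{enumerate}
\item[(a)] The pullback of the Schubert divisor of $\Gr(3,E)$, of class $\eta$.
\item[(b)] The degeneracy locus of the pairing $F_7\times M/J\to\CC$, of class $\mu-\eta$.
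\item[(c)] The degeneracy locus $R''$ of the pairing $E/J\times L/J\to\CC$, of class $\lambda-2\eta$.
\end{enumerate}
The divisor $R''$ is prime because it is a bundle of Schubert divisors over $\Gr(3,E)$. The same holds for (b) away from the locus $J\cap F_7\neq0$, which has codimension three. The boundary of $\Omega$ corresponds in the same way to (a) and (b).

It follows that the ideal sheaves of the boundaries of $\Omega$ and $\Omega'$ are the direct images of $\calO_R(-\mu)$ and $\calO_{R'}(2\eta-\mu-\lambda)$. The higher direct images vanish by the relative Kawamata--Viehweg theorem, since $\eta$ is nef and the canonical classes of $R$ and $R'$ are pullbacks. Also, $R''\to\Omega''$ is a birational morphism of varieties with rational singularities. So $\calO_{\Omega''}$ is the derived direct image of the complex $\calO_{R'}(2\eta-\lambda)\to\calO_{R'}$, placed in degrees $-1$ and $0$.

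\smallskip

\emph{Step 2: the triple intersection.} Let $N$ be the fiber product over $G/Q$ of three generic translates of $R$, attached to Lagrangians $E_1,E_2,E_3$. Its points are the tuples $(J_1,J_2,J_3,M)$ with $J_k\subseteq M\cap E_k$. By Kleiman's theorem $N$ is smooth and maps birationally onto its image in $G/Q$. Hence $\mu$ is nef and big on $N$, and
\[K_N=3(-12\mu)-2(-15\mu)=-6\mu.\]

The triples of pairwise transverse Lagrangians form one $G$-orbit. We may therefore write $V=U\otimes\CC^2$ and $E_k=U\otimes\epsilon_k$. Here $U$ is a nondegenerate quadratic space of dimension $12$, the vectors $\epsilon_1,\epsilon_2$ are a symplectic basis of $\CC^2$, and $\epsilon_3=\epsilon_1+\epsilon_2$. The stabilizer of the triple is $O(U)$. The variety of all $(M,J_k,E_k)_{k\leq3}$ is irreducible, so $O(U)$ permutes the components of $N$ transitively.

Write $J_k=U_k\otimes\epsilon_k$. The subspaces $U_1,U_2,U_3$ are mutually orthogonal because $M$ is isotropic. Let $N^\circ\subseteq N$ be the open set where they are nondegenerate. On $N^\circ$ we have an orthogonal decomposition $U=U_0\oplus U_1\oplus U_2\oplus U_3$ with $\dim U_0=3$, and
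\begin{equation}\label{M}
M=J_1\oplus J_2\oplus J_3\oplus\CC(x_1\otimes\epsilon_1+x_2\otimes\epsilon_2),\qquad x_1,x_2\in U_0.
\end{equation}
So $N^\circ$ is a bundle over the connected variety $O(12)/O(3)^4$, with fiber $\PP(U_0\otimes\CC^2)=\PP^5$. Since $N^\circ$ is stable under $O(U)$, it is dense. Hence $N$ is irreducible of dimension $59$.

By the Kawamata--Viehweg theorem, $\chi(\calO_N(-m\mu))=0$ for $1\leq m\leq5$, and $\chi(\calO_N)=1$. Step 1 and the K\"unneth formula now give
\[\kappa_u=\Big|\chi\big(N,\,[\calO(-\mu)]\cdot(1-[\calO(-\mu)])^5\big)\Big|=|\chi(\calO_N(K_N))|=1.\]

\smallskip

\emph{Step 3: an upper bound for $\kappa_w$.} Put $\eta_k:=c_1(J_k^*)$ and
\[\delta:=3\mu-2(\eta_1+\eta_2+\eta_3).\]
We claim that $\kappa_w\leq h^0(N,\delta)$. Let $N=N_0\supset N_1\supset\cdots\supset N_5$ be cut out successively by generic translates of the Schubert divisor of $G/Q$. By Step 1, the cohomology in Lemma \ref{Brion} for $w(j)$ is that of the complex
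\[\big[\calO(2\eta_1-\lambda)\to\calO\big]\otimes\big[\calO(2\eta_2-\lambda)\to\calO\big]\otimes\calO(2\eta_3-\mu-\lambda)\]
on the quadric bundle $N_j\times_{G/Q}G/P$. The terms in degrees $0$ and $-1$ restrict to sums of $\calO(-1)$ and $\calO(-2)$ on the quadrics, so their direct images on $N_j$ vanish. The term in degree $-2$ is $\calO(K_\pi-\mu-\delta)$. Hence the direct image of the complex is $\calO_{N_j}(-\mu-\delta)$, placed in degree $1$.

Since $d_{w(j)}=\dim N_j+1$, Lemma \ref{Brion} shows that $\calO_{N_j}(-\mu-\delta)$ has cohomology only in the top degree $59-j$, of dimension $\kappa_{w(j)}$. Consider the exact sequences
\[0\to\calO_{N_j}(-(m+1)\mu-\delta)\to\calO_{N_j}(-m\mu-\delta)\to\calO_{N_{j+1}}(-m\mu-\delta)\to0\]
for $m\geq1$ and $m+j\leq5$. By induction on $m$, all three sheaves have cohomology only in the top degree. So the top cohomology of the third injects into that of the first. Chaining these injections gives
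\[\kappa_w=h^{54}(N_5,-\mu-\delta)\leq h^{59}(N,-6\mu-\delta)=h^0(N,\delta).\]

\smallskip

\emph{Step 4: the class $\delta$ has no sections.} Take a point \eqref{M} of $N^\circ$ with $x_1,x_2\neq0$ and $(x_1,x_2)=0$. For $k=1,2$, let $J_k^+:=(U_k\oplus\CC x_k)\otimes\epsilon_k\subset E_k$. Then
\[M^+:=J_1^+\oplus J_2^+\oplus J_3\]
is isotropic of dimension $11$. The space $M$ is a hyperplane of $M^+$ which contains $J_3$ and contains neither $J_1^+$ nor $J_2^+$.

The hyperplanes of $M^+$ containing $J_3$ form a $\PP^7$, in which those containing $J_k^+$ have codimension four. So no member of a general pencil $\{M_t\}$ through $M$ contains $J_1^+$ or $J_2^+$. We obtain a complete curve
\[t\mapsto(M_t\cap J_1^+,\ M_t\cap J_2^+,\ J_3,\ M_t)\]
in $N$ through the given point. On this curve $\mu,\eta_1,\eta_2$ have degree $1$ and $\eta_3$ has degree $0$. Thus $\delta$ has degree $-1$, and every section of $\delta$ vanishes at the given point.

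On a fiber $\PP(U_0\otimes\CC^2)$ of $N^\circ$, a section of $\delta$ is a cubic form. We have shown that it is divisible by the irreducible quadratic form $(x_1,x_2)$. Exchanging the roles of $E_2$ and $E_3$, it is also divisible by $(x_1-x_2,x_2)$. So it is zero. Since $N^\circ$ is dense, $h^0(N,\delta)=0$, and therefore $\kappa_w=0$.

\smallskip

\emph{Step 5: triples.} For $x\in W^P$, let $x^\vee$ index the Poincar\'e dual Schubert class. The bases $[\calO_x]$ and $[\calI_{x^\vee}]$ are dual \cite{Br05}, so
\[\kappa_{(w_1,\ldots,w_s)}=\sum_{x\in W^P}\kappa_{(w_1,w_2,x^\vee)}\cdot\kappa_{(x,w_3,\ldots,w_s)}.\]
The same identity holds on $G/Q$ and $Q/P$. All terms are nonnegative, and $x\mapsto x^\vee$ respects the factorization $W^P=W^Q\cdot(W^P\cap W_Q)$. If $\kappa_u\cdot\kappa_v\neq0$ implied $\kappa_w\neq0$ for all triples, induction on $s$ would give the same implication for all tuples. The tuple $w(5)$ shows that this is false.\hfill$\Box$

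\section{Branching Schubert calculus}

\subsection{Proof of Theorem \ref{branching}}

We apply the proof of Theorem \ref{main} with $s=2$, using $G$ in the first factor and $\tilG$ in the second. Put
\[\calB:=Q/B\times\tilQ/\tilB,\qquad C:=BuB/B\times\tilB\tilde u\tilB/\tilB.\]
Let $Y\simeq\tilG\times_{\tilQ}\calB$ be the set of pairs in $G/B\times\tilG/\tilB$ with the same image in $G/Q$. For $y=(qB,\tilde q\tilB)\in\calB$, let $Z(y):=qX_v\cap\tilde qX_{\tilde v}$. Define $m_{v,\tilde v}(S)$ by expanding $\chi(Z(y))$ as in \eqref{def m}, with $d_{v,\tilde v}$ in place of $d_v$. Define $n_{u,\tilde u}(S)$ by integrating $\Eu_{\tilG S}$ over $(g,\tilde g)C$ as in \eqref{def n}, with $d_{u,\tilde u}$ in place of $d_u$.

In the proof of Proposition \ref{m positive}, replace $Q/P$ by $\tilQ/\tilP$, and let $A$ and $A'$ be defined by $x\in qX_v$ and $x\in\tilde qX_{\tilde v}$. Both are affine over $\calB$, since $A'$ is a bundle of affine spaces and $A$ is closed in one. Local sections of $\tilQ\to\tilQ/\tilP$ give the same product structure, with orbits $Pv^{-1}B/B$ and $\tilP\tilde v^{-1}\tilB/\tilB$. In particular, $A\cap A'$ is smooth of dimension $\dim\calB+d_{v,\tilde v}$. The direct image of $\calF$ is again perverse, so $m_{v,\tilde v}(S)\geq0$.

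The group $G\times\tilG$ acts transitively on $G/B\times\tilG/\tilB$, so Kleiman's theorem applies as in Proposition \ref{n positive}. The inverse image of $Y$ in $g\hat X_u\times\tilde g\hat X_{\tilde u}$ is a smooth compactification of the affine variety
\[gX_u\cap\tilde gX_{\tilde u}\simeq Y\cap(g,\tilde g)C.\]
It has dimension $d_{u,\tilde u}$, and its boundary $D_1+D_2$ has simple normal crossings. An ample line bundle on $G/Q$ restricts to an ample line bundle on $\tilG/\tilQ$. Its pullback therefore has sections $\sigma_1,\sigma_2$ with zero sets $D_1,D_2$. The proof of Proposition \ref{n positive}, with $f=\sigma_1/\sigma_2$, gives $n_{u,\tilde u}(S)\geq0$. By Kleiman's theorem, $n_{u,\tilde u}(S)=0$ if $\codim S>d_{u,\tilde u}$.

Finally, apply Lemma \ref{fiber} to $G$ and to $\tilG$. It shows that the fiber of $gX_w\cap\tilde gX_{\tilde w}$ over a point $hy\in Y\cap(g,\tilde g)C$, with $h\in\tilG$ and $y\in\calB$, is $hZ(y)$. By (E2),
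\[e_{w,\tilde w}=\sum_Sn_{u,\tilde u}(S)\cdot m_{v,\tilde v}(S),\]
and the term $S=\calB$ is $e_{u,\tilde u}\cdot e_{v,\tilde v}$.\hfill$\Box$

\end{document}
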